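\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ri}{\mathcal{R}^\infty}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cd}{c\`adl\`ag }
\DeclareMathOperator*{\es}{ess\,sup}
\DeclareMathOperator*{\ei}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\begin{document}
\title{Time consistent risk measures for processes\\ are given by reflected BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
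\maketitle

{\small\noindent\textbf{Abstract:} On a Brownian filtration, we determine all time consistent convex risk measures for bounded \cd processes that are represented by optional measures and are sensitive to terminal losses. They are exactly the minimal supersolutions of reflected BSDEs built from a convex driver, a convex integrand against a singular clock, and a barrier. No domination or growth condition is needed, and the minimal penalty is an explicit integral functional. If risk aversion is at most quadratic, the minimal supersolution is the unique solution satisfying a Skorokhod condition. This answers a question of Penner and R\'eveillac, and carries the representation theorem of Delbaen, Peng and Rosazza Gianin over from random variables to cash flows.

\medskip\noindent\textit{Key words:} Risk measures for processes, Time consistency, Discounting ambiguity, Reflected BSDEs, Minimal supersolutions, Optional measures.

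\medskip\noindent\textit{AMS 2020 subject classification:} Primary: 60H10, 91G70; Secondary: 60G07, 60G40.}

\section{Introduction}

A risk measure for processes assigns a capital requirement to a whole cash flow, and so takes the dates of the payments into account. The notion is due to Cheridito, Delbaen and Kupper \cite{cdk4,cdk6}. In its dual description, measures on the optional $\sigma$-field take the place of probability measures, and each of them splits into a model and a discounting process \cite{afp,pr}. In discrete time, the time consistent risk measures for processes are the compositions of one-step risk measures \cite{cdk6,ck}. We look for the continuous time counterpart of this description.

For random variables on a Brownian filtration, the counterpart is a BSDE. Under domination assumptions this was shown in \cite{chmp,peng05,hmpy}. In the convex case, Delbaen, Peng and Rosazza Gianin \cite{dpr} removed domination and proved that the minimal penalty is the expected integral of a convex function of the Girsanov kernel. Penalties of this form correspond to minimal supersolutions of BSDEs \cite{dhb,dhk,dkrt}. Recently, Lipschitz and convex quadratic BSDEs were characterized through acceptance sets in \cite{flrz1}, and time consistency of cash subadditive risk measures through a cocycle property in \cite{flrz2}. All these results concern terminal positions.

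For processes, Penner and R\'eveillac \cite[Section 7]{pr} proved that a cumulated cash flow $X$ can be evaluated in a time consistent way by the equation
\begin{equation}\label{pr}
\begin{gathered}
Y_t=-X_T+\int_t^Tg(u,X_u+Y_u,Z_u)\,du+K_T-K_t-\int_t^TZ_u\,dW_u,\\
X+Y\ge0,\qquad \int_0^T(X_{u-}+Y_{u-})\,dK_u=0,
\end{gathered}
\end{equation}
or by its non-reflected version. They left open the general relation between such equations and risk measures represented by optional measures. Their examples suggested that absolutely continuous discounting comes from the driver and singular discounting from the reflection, and they raised the possibility of more general reflection terms. To our knowledge, no converse theorem for processes has been obtained since. The method of \cite{dpr}, which truncates the Girsanov kernels to reach a dominated problem, does not apply. The relevant discounting measures may include uncountably many mutually singular ones, and possibly no absolutely continuous one.

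We give a complete answer for risk measures that are sensitive to terminal losses. Exactly one term is missing from \eqref{pr}, and the barrier has to be allowed to move. By Theorem~\ref{main}, such a risk measure is time consistent if and only if it is given by the minimal supersolution of
\begin{equation}\label{eq}
Y_t=-X_T+\int_t^Tg(u,X_u+Y_u,Z_u)\,du+\int_t^Th(u,X_u+Y_u)\,dA_u+K_T-K_t-\int_t^TZ_u\,dW_u
\end{equation}
with a lower barrier $\ell\le0$ for $X+Y$. Here $A$ is a non-decreasing process that is singular with respect to Lebesgue measure, $g$ and $h$ are convex, and $(g,A,h,\ell)$ does not depend on $X$. The theorem also identifies the minimal penalty of every optional measure. If sufficiently well paid Brownian bets are acceptable, then $K$ acts only at the barrier, and this property singles out the solution (Theorem~\ref{sko}). As a consequence we obtain intrinsic characterizations of \eqref{pr} and of its non-reflected version. Equations with an additional $dA$ term go back to \cite{pz}; see \cite{eh,poro} for reflected ones. There the coefficients are given, whereas we have to extract them from the axioms.

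The proof starts from the supermartingale description of time consistency of F\"ollmer and Penner \cite{fp}, see also \cite{afp}. It provides, for each optional measure, a linear inequality between random measures, and \eqref{eq} turns out to be the envelope of these inequalities. The main point is that countably many cash flows determine the barrier, and that their drifts, together with one reference measure, determine the clock $A$. The resulting form of the penalty, a convex integrand plus a linear term for the singular part, is familiar from the deterministic theory of convex functionals of measures \cite{bv}.

Sections~\ref{s:prel} and \ref{s:rm} contain notation, axioms and first consequences. Section~\ref{s:bsde} constructs the risk measure associated with \eqref{eq}, and Section~\ref{s:main} proves the converse. The Skorokhod condition and examples are treated in Section~\ref{s:sko}. A lemma on infima of \cd processes is deferred to the Appendix.

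\section{Preliminaries and notation}\label{s:prel}

We fix $T\in(0,\infty)$ and a $d$-dimensional Brownian motion $W$ on $(\Omega,\F_T,\P)$, with augmented filtration $(\F_t)_{t\in[0,T]}$. Then every local martingale is a stochastic integral of $W$, the optional and predictable $\sigma$-fields coincide, and adapted \cd processes are locally bounded. Relations between processes hold up to evanescence, and $0\cdot\infty=0$. The space of bounded adapted \cd processes is $\Ri$, with norm $\|X\|=\|\sup_t|X_t|\|_{L^\infty}$.

Processes of finite variation are adapted and right-continuous, and vanish at $0-$. We identify them with random measures on $[0,T]$, and $\int_t^u$ means $\int_{(t,u]}$. If $B$ has finite variation and $C$ is non-decreasing, then $dB=b\,dC+dB^\perp$, where $b$ is predictable and $B^\perp$ is carried by a predictable $dC$-null set \cite[I.3.13]{js}.

For a family $(R_t)_{t\in[0,T]}$ of random variables we put $R_{t+}:=\lim_{u\downarrow t,\,u\in\mathbb Q}R_u$ for $t<T$, and $R_{T+}:=R_T$. If $R$ is a supermartingale, without any path regularity, then $R_+$ is a \cd supermartingale and $R_{t+}\le R_t$ a.s.\ for each $t$ \cite[VI.2]{dm}.

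A \emph{scenario} is a non-decreasing process $a$ with $\E[a_T]=1$, that is, a normalized optional measure. It acts on $\Ri$ by $a(X):=\E[\int_{[0,T]}X\,da]$. We write $\Z$ for the set of scenarios, and define $U$ and $\zeta$ by
\[
U_t:=\E[a_T|\F_t]-a_t,\qquad U_{0-}:=1,\qquad dU=\zeta\,dW-da .
\]
Thus $U$ is a non-negative supermartingale of class (D), with $U_T=0$, $\Delta a\le U_-$ and $U_{t-}=\E[a([t,T])|\F_t]$. Since $U$ stays at zero once $U$ or $U_-$ has reached it, neither $da$ nor $\zeta\,dt$ charges $\{U_-=0\}$. Let $\Z^e$ be the set of scenarios with $\Delta a_T>0$ a.s. For these, $U_-$ dominates the strictly positive continuous martingale $\E[\Delta a_T|\F_t]$, so its paths are bounded away from zero.

A bounded semimartingale $Y$ on $[t,T]$ always comes with a finite $\F_t$-measurable \emph{initial value} $Y_{t-}$. We write $dY=Z\,dW-dB$ on $[t,T]$, so that $\Delta B_t=Y_{t-}-Y_t$. Given $X\in\Ri$ and $a\in\Z$, we put
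\[
S:=X+Y,\qquad d\pi:=\zeta\cdot Z\,du-S\,da-U_-\,dB .
\]
Integration by parts gives, for $u\in[t,T]$ and a local martingale $M$ with $M_t=0$,
\begin{equation}\label{ibp}
U_uY_u-\int_{[t,u]}X\,da=U_{t-}Y_{t-}+\pi([t,u])+M_u .
\end{equation}

\begin{lemma}\label{reg}
Let $X\in\Ri$, $a\in\Z$, and let $(R_t)$ be a uniformly bounded adapted family with $R_T=-X_T$. Assume that $(V_t)$ and
\[
N_t:=U_{t-}R_t-\int_{[0,t)}X\,da+V_t,\qquad t\in[0,T],
\]
are supermartingales. Let $\hat\gamma$ be the non-decreasing process for which $V_++\hat\gamma$ is a local martingale starting at $V_0$.
\begin{enumerate}
\item If $a\in\Z^e$, then $R_+$ exists and is a bounded semimartingale.
\item If $Y:=R_+$ is a bounded semimartingale, then $d\pi\le d\hat\gamma$ on $(0,T]$, and for each $t$
\begin{equation}\label{atom}
U_tY_t-X_t\Delta a_t-U_{t-}R_t\le V_t-V_{t+}\quad\text{a.s.}
\end{equation}
\end{enumerate}
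\end{lemma}
\begin{proof}
The semimartingale $H:=N_++\int_{[0,\cdot]}X\,da-V_+$ satisfies $H_T=0$, and $H_t=\lim_{u\downarrow t,\,u\in\mathbb Q}U_{u-}R_u$ for $t<T$. If $a\in\Z^e$, then $\tilde U:=U+\Delta a_T\ind_{[T]}$ is a semimartingale with paths bounded away from zero. Hence $R_+$ exists and equals $H/\tilde U-X_T\ind_{[T]}$. In the second case $H=UY$. By \eqref{ibp} the drift of the supermartingale $N_+$ is $d\pi-d\hat\gamma$, which is therefore non-positive. Finally, \eqref{atom} restates $N_{t+}\le N_t$.
\end{proof}

\section{Dynamic risk measures for processes}\label{s:rm}

We use the definition of \cite[Section 7]{pr}. It involves deterministic times only.

\begin{definition}
A \emph{dynamic convex risk measure for processes} is a family of maps $\rho_t:\Ri\to L^\infty(\F_t)$, $t\in[0,T]$, such that $\rho_t(X)$ depends only on $X\ind_{[t,T]}$, $\rho_t(0)=0$, and
\begin{itemize}
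\item $\rho_t(X+m\ind_{[t,T]})=\rho_t(X)-m$ for $m\in L^\infty(\F_t)$;
\item $\rho_t(X)\ge\rho_t(X')$ if $X\le X'$;
\item $\rho_t((\lambda X+(1-\lambda)X')\ind_{[t,T]})\le\lambda\rho_t(X)+(1-\lambda)\rho_t(X')$ for $\F_t$-measurable $\lambda$ with $0\le\lambda\le1$.
\end{itemize}
It is \emph{time consistent} if $\rho_s(X)=\rho_s(X\ind_{[s,t)}-\rho_t(X)\ind_{[t,T]})$ for all $s\le t$ and $X\in\Ri$.
\end{definition}

These axioms imply $|\rho_t(X)|\le\|X\|$, $\rho_T(X)=-X_T$, and locality: if $X=X'$ on $E\times[t,T]$ with $E\in\F_t$, then $\rho_t(X)=\rho_t(X')$ on $E$. The \emph{minimal penalty} is
\[
\alpha(a):=\sup_{X\in\Ri}\big(a(-X)-\rho_0(X)\big)\in[0,\infty],\qquad a\in\Z .
\]
We consider two conditions, both on $\rho_0$ alone.
\begin{itemize}
\item[\textbf{(R)}] \textbf{[Representation]} $\rho_0(X)=\sup_{a\in\Z}(a(-X)-\alpha(a))$ for all $X\in\Ri$.
\item[\textbf{(S)}] \textbf{[Sensitivity]} If $E\in\F_T$ and $\P[E]>0$, then $\rho_0(-\lambda\ind_E\ind_{[T]})>0$ for some $\lambda>0$.
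\end{itemize}
Condition (R) describes the class to which the question in \cite{pr} refers. It holds, for instance, if $\rho_0$ is continuous from below \cite[Theorem 5.6]{pr}. Condition (S) says that a large enough terminal loss is noticed. It cannot be omitted: $\rho_t(X)=-X_t$ is time consistent and satisfies (R), but is in general not a semimartingale.

\begin{lemma}\label{full}
Under (R) and (S) there is $a^0\in\Z^e$ with $\alpha(a^0)<\infty$, and the supremum in (R) can be restricted to $\Z^e$.
\end{lemma}
\begin{proof}
If $\P[E]>0$, then (R) and (S) give $a$ with $\alpha(a)<\infty$ and $\E[\ind_E\Delta a_T]>0$. By exhaustion there are $a^n$ of finite penalty with $\bigcup_n\{\Delta a^n_T>0\}=\Omega$ a.s. Take $a^0:=\sum_nw_na^n$, with weights $w_n>0$ of sum one such that $\sum_nw_n\alpha(a^n)<\infty$. For the second claim, approximate $a$ by $(1-\eps)a+\eps a^0$ and use the convexity of $\alpha$.
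\end{proof}

\begin{lemma}\label{uniq}
Assume (S), fix $t$, and put $\psi(m):=\rho_0(-m\ind_{[t,T]})$ for $m\in L^\infty(\F_t)$.
\begin{enumerate}
\item If $E\in\F_t$, $\eps>0$, and $\psi(m+\eps\ind_E)\le\psi(m)$ for all $m$, then $\P[E]=0$.
\item If $\rho$ and $\rho'$ are time consistent and $\rho'_0=\rho_0$, then $\rho'_t=\rho_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By iteration, $\rho_0(-n\eps\ind_E\ind_{[T]})\le\psi(n\eps\ind_E)\le0$ for all $n$.

2. Let $E:=\{\rho_t(X)\ge\rho'_t(X)+\eps\}$ and $X':=(\ind_E(X+\rho'_t(X))-m)\ind_{[t,T]}$. Then $\rho'_t(X')=m$ and $\rho_t(X')\ge m+\eps\ind_E$. Time consistency gives $\psi(m)=\rho_0(X')\ge\psi(m+\eps\ind_E)$, so $\P[E]=0$. Now exchange $\rho$ and $\rho'$.
\end{proof}

\section{From BSDEs to risk measures}\label{s:bsde}

By a \emph{convex integrand} we mean the supremum of a sequence of affine functions with predictable coefficients. Convex integrands that are somewhere finite are the same as proper convex normal integrands for the predictable $\sigma$-field, and their conjugates are again of this type \cite[Theorems 14.5, 14.50]{rw}.

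\begin{definition}
A quadruple $\chi=(g,A,h,\ell)$ is called a set of \emph{characteristics} if:
\begin{itemize}
\item[(C1)] $A$ is a finite non-decreasing process, and $dA$ is a.s.\ singular with respect to $dt$.
\item[(C2)] $g(t,y,z)$ and $h(t,y)$ are convex integrands on $\R\times\R^d$ and $\R$, with values in $(-\infty,\infty]$. Both are non-increasing in $y$, and $g(t,0,0)\le0$, $h(t,0)\le0$.
\item[(C3)] $y\mapsto y+h(t,y)\Delta A_t$ is non-decreasing. For $t=T$ it is constant, and $\Delta A_T>0$.
\item[(C4)] $\ell$ is a predictable process with values in $[-\infty,0]$.
\end{itemize}
\end{definition}

The requirement at $T$ is only a convention, since $h(T,\cdot)$ enters \eqref{eq} at $X_T+Y_T=0$. The $dA$ term is absent for the \emph{trivial clock} $A=\ind_{[T]}$, $h(t,y)=-y$.

Put $C_t:=t+A_t$, and choose a predictable set $\Sigma$ that carries $dA$ and is $dt$-null. Let $f:=g$ off $\Sigma$ and $f:=h$ on $\Sigma$, so that $f\,dC=g\,dt+h\,dA$. We usually drop the time argument. Define
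\[
f^*(\beta,q):=\sup_{y,z}\{q\cdot z-\beta y-f(y,z)\}\ge0,\qquad c_t:=-h(t,0)\Delta A_t\in[0,\infty),
\]
and define $g^*$, $h^*$ in the same way. We can write
\begin{equation}\label{affine}
f(y,z)=\sup_j\{q^j\cdot z-\beta^jy-\kappa^j\}
\end{equation}
with predictable coefficients. By (C2) and (C3), $\beta^j\ge0$, $\kappa^j\ge0$, $\beta^j\Delta A\le1$, and $q^j=0$ on $\Sigma$. Note that $h(t,\cdot)$ is finite where $\Delta A_t>0$.

\begin{definition}
Let $X\in\Ri$. A bounded semimartingale $Y$ on $[t,T]$ with $Y_T=-X_T$ is a \emph{supersolution for $X$ on $[t,T]$} if $\int_{[t,T]}|f(S,Z)|\,dC<\infty$ a.s., and on $[t,T]$
\[
dK:=dB-f(S,Z)\,dC\ge0,\qquad X+Y_-\ge\ell\ \text{ on }\{\Delta A=0\}.
\]
It is \emph{minimal} if $Y\le\tilde Y$ and $Y_{t-}\le\tilde Y_{t-}$ for every supersolution $\tilde Y$ for $X$ on $[t,T]$.
\end{definition}

So a supersolution satisfies \eqref{eq} with a non-decreasing $K$. The conditions at the initial time amount to $Y_{t-}\ge\Psi_t(X_t,Y_t)$, where
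\[
\Psi_t(x,y):=\begin{cases}y+h(t,x+y)\Delta A_t&\text{if }\Delta A_t>0,\\ \max\{y,\ell_t-x\}&\text{if }\Delta A_t=0.\end{cases}
\]

Next we introduce the dual objects. For $a\in\Z$ write
\[
da=U_-\beta\,dC+da^\perp,\qquad \zeta\,dt=U_-q\,dC,\qquad q=0\text{ on }\Sigma,
\]
with $a^\perp$ singular with respect to $C$. The \emph{cost} of $a$ is given by
\begin{equation}\label{cost}
d\gamma:=U_-f^*(\beta,q)\,dC-\ell\,da^\perp\ge0,\qquad\Gamma(a):=\E[\gamma_T].
\end{equation}
We have $\Delta\gamma_t\ge U_{t-}c_t$, with equality at $T$ by (C3). Let $\D^e:=\{a\in\Z^e\mid\Gamma(a)<\infty\}$, and
\[
\Gamma_t(a):=\frac1{U_{t-}}\E\big[\gamma([t,T])\,\big|\,\F_t\big]-c_t\ge0,\qquad a\in\D^e .
\]
We call $\chi$ \emph{admissible} if $\D^e\neq\emptyset$ and $\ei_{a\in\D^e}\Gamma_t(a)=0$ for every $t$. This corresponds to the normalization $\rho_t(0)=0$. It holds in particular if $\Gamma(a)=0$ for some $a\in\Z^e$.

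\begin{lemma}\label{ver}
If $Y$ is a supersolution for $X$ on $[t,T]$ and $\Gamma(a)<\infty$, then
\[
U_uY_u-\int_{[t,u]}X\,da-\gamma([t,u]),\qquad u\in[t,T],
\]
is a supermartingale of class (D), whose value at $t$ is at most $U_{t-}Y_{t-}$.
\end{lemma}
\begin{proof}
The process is clearly of class (D), so by \eqref{ibp} it suffices to show $d\pi\le d\gamma$. We have
\[
d\pi=U_-\big(q\cdot Z-\beta S-f(S,Z)\big)\,dC-S\,da^\perp-U_-\,dK .
\]
The first term is at most $U_-f^*(\beta,q)\,dC$. Since $\Delta a^\perp\le U_-$, we have $U_-\,dK\ge\Delta K\,da^\perp$. The measure $a^\perp$ is carried by $\{\Delta A=0\}$, and on this set $S+\Delta K=X+Y_-\ge\ell$. Hence the last two terms add up to at most $-\ell\,da^\perp$.
\end{proof}

\begin{theorem}\label{exist}
Let $\chi$ be admissible. Then
\begin{equation}\label{dual}
\rho^\chi_t(X):=\es_{a\in\D^e}\Big(\frac1{U_{t-}}\E\Big[-\int_{[t,T]}X\,da\,\Big|\,\F_t\Big]-\Gamma_t(a)\Big)
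\end{equation}
is a time consistent dynamic convex risk measure for processes satisfying (R) and (S). For $X\in\Ri$ and $t\in[0,T]$ the following holds.
\begin{enumerate}
\item The right limits $Y^X:=\rho^\chi_{\cdot+}(X)$ exist. With the initial value $\rho_t^\chi(X)-c_t$, the process $Y^X$ is the minimal supersolution for $X$ on $[t,T]$, and
\begin{equation}\label{recover}
\rho^\chi_t(X)=c_t+\Psi_t(X_t,Y^X_t).
\end{equation}
\item Let $(R_u)$ be a uniformly bounded adapted family with $R_T=-X_T$ and
\[
R_s\ge\rho^\chi_s(X\ind_{[s,u)}-R_u\ind_{[u,T]})\quad\text{for all }s<u.
\]
Then $R_+$, with the initial value $R_t-c_t$, is a supersolution for $X$ on $[t,T]$.
\end{enumerate}
\end{theorem}

The second assertion is a nonlinear Doob--Meyer decomposition in the spirit of \cite{peng99}. The first one plays the role of the existence and duality results of \cite{dhk,dkrt}, which treat terminal positions without a clock or a barrier.

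\begin{proof}
Write $\rho=\rho^\chi$, and let $J_t(a)$ be the expression in brackets in \eqref{dual}. Fix $a^0\in\D^e$, with associated processes $U^0,\beta^0,q^0$.

\medskip\noindent\textbf{Step 1: Dynamic programming.}
The axioms of a risk measure follow from \eqref{dual} and admissibility. Since $\alpha\le\Gamma_0$ on $\D^e$, condition (R) holds. Testing with $a^0$ gives (S). We claim that for $s<t$
\begin{equation}\label{dpp}
\rho_s(X)-c_s=\es_{a\in\D^e}\frac1{U_{s-}}\E\Big[U_{t-}(\rho_t(X)-c_t)-\int_{[s,t)}X\,da-\gamma([s,t))\,\Big|\,\F_s\Big].
\end{equation}
If $\rho_t(X)$ is replaced by $J_t(a)$, the term under the supremum equals $J_s(a)-c_s$. This proves ``$\le$''.

For the converse, let $a\in\D^e$ and $\eps>0$. Choose $a^n\in\D^e$ and a partition $(E_n)\subset\F_t$ such that $J_t(a^n)\ge\rho_t(X)-\eps$ on $E_n$. Let $\bar a:=a$ on $[0,t)$, and
\[
d\bar a:=\sum_n\ind_{E_n}\frac{U_{t-}}{U^n_{t-}}\,da^n\quad\text{on }[t,T].
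\]
Then $\bar a\in\Z^e$, and $\bar U$ and $d\bar\gamma$ are obtained by the same pasting. Thus $J_t(\bar a)\ge\rho_t(X)-\eps$, and so $\Gamma_t(\bar a)\le2\|X\|+\eps$. Together with $U_{t-}c_t\le\Delta\gamma_t$, this shows $\bar a\in\D^e$. Now $\rho_s(X)\ge J_s(\bar a)$ yields ``$\ge$''.

The right-hand side of \eqref{dpp} involves $X$ only through $X\ind_{[s,t)}$ and $\rho_t(X)$. Hence $\rho$ is time consistent.

\medskip\noindent\textbf{Step 2: Regularization.}
Let $R$ be as in the second assertion; $R=\rho(X)$ is an example. Take $a\in\D^e$ and put $V_u:=-\gamma_{u-}-U_{u-}c_u$. This family is non-increasing, and $V_+=-\gamma$. Applying \eqref{dpp} to $X\ind_{[0,u)}-R_u\ind_{[u,T]}$, we see that the hypotheses of Lemma~\ref{reg} hold. So $Y:=R_+$ is a bounded semimartingale.

From now on we fix $t$, and consider $Y$ on $[t,T]$ with the initial value $R_t-c_t$. Then \eqref{atom} reads $\pi(\{t\})\le\Delta\gamma_t$, so $d\pi\le d\gamma$ on $[t,T]$. With $d\Lambda^\perp:=da^\perp/U_-$, this becomes
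\begin{equation}\label{star}
dB\ge\big(q\cdot Z-\beta S-f^*(\beta,q)\big)\,dC+(\ell-S)\,d\Lambda^\perp .
\end{equation}

\medskip\noindent\textbf{Step 3: Localization.}
We call $(\beta,q,\Lambda^\perp)$ a \emph{control} if $\beta\ge0$ and $q$ are predictable, $q=0$ on $\Sigma$, $\Lambda^\perp$ is non-decreasing and singular with respect to $C$, the process $\Lambda:=\int\beta\,dC+\Lambda^\perp$ has jumps at most one, and
\[
\int_{[0,T]}\big(\beta+|q|^2+f^*(\beta,q)\big)\,dC+\int_{[0,T]}(1-\ell)\,d\Lambda^\perp<\infty\quad\text{a.s.}
\]
For example, $(\beta^0,q^0,0)$ is a control, and it satisfies $\Delta\Lambda<1$ on $[0,T)$. We show that \eqref{star} holds on $[t,T)$ for every control.

Suppose first that $\Delta\Lambda<1$ on $[0,T)$. The solution of $dU'=U'_-(q\,dW-d\Lambda)$, $U'_{0-}=1$, is strictly positive on $[0,T)$. Put $da':=U'_-\,d\Lambda$ and $d\gamma':=U'_-(f^*(\beta,q)\,dC-\ell\,d\Lambda^\perp)$. There are stopping times $\tau_n<T$, increasing to $T$, such that $U'$, $a'$, $\gamma'$ and $U'/U^0$ are bounded on $[0,\tau_n]$. Define
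\[
a:=a'\ \text{ on }[0,\tau_n],\qquad da:=\frac{U'_{\tau_n}}{U^0_{\tau_n}}\,da^0\ \text{ on }(\tau_n,T].
\]
As $U'+a'$ is a bounded martingale up to $\tau_n$, we get $a\in\D^e$ and $U=U'$ on $[0,\tau_n]$. By Step 2, \eqref{star} holds on $[t,\tau_n]$, and hence on $[t,T)$.

For a general control, apply this to its convex combination with $(\beta^0,q^0,0)$, with weights $1-\eps$ and $\eps$. The right-hand side of \eqref{star} is concave in the control, so $\eps\downarrow0$ gives the claim.

\medskip\noindent\textbf{Step 4: $Y$ is a supersolution.}
Write $dB=b\,dC+dB^\perp$. Use the control with $\Lambda^\perp=0$ that equals $(\beta^j,q^j)$ from \eqref{affine} on $\{\beta^j+|q^j|+\kappa^j\le n\}$, and $(\beta^0,q^0)$ elsewhere. Since $f^*(\beta^j,q^j)\le\kappa^j$, varying $j$ and $n$ in \eqref{star} gives $dB^\perp\ge0$ and $b\ge f(S,Z)$ on $[t,T)$. At $T$, inequality \eqref{star} for $a^0$ gives $\Delta B_T\ge-c_T=h(T,S_T)\Delta A_T$. Moreover,
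\begin{equation}\label{lower}
f(S,Z)\ge q^0\cdot Z-\beta^0S-f^*(\beta^0,q^0),
\end{equation}
so $f(S,Z)$ is $dC$-integrable, and $dK\ge0$.

Suppose that the barrier condition fails. By the section theorem there is a stopping time $\tau\ge t$, finite with positive probability, such that $\Delta A_\tau=0$ and $X_\tau+Y_{\tau-}<\ell_\tau$ on $\{\tau<\infty\}$. On this event $\tau<T$ and $\ell_\tau>-\infty$. So $(\beta^0,q^0,\ind_{[\tau,T]})$ is a control, and \eqref{star} gives $\Delta B_\tau\ge\ell_\tau-S_\tau$. This means $X_\tau+Y_{\tau-}\ge\ell_\tau$, a contradiction. The second assertion is proved.

\medskip\noindent\textbf{Step 5: Minimality.}
Let $\tilde Y$ be a supersolution on $[t,T]$, and let $s\in[t,T]$. Lemma~\ref{ver}, applied on $[s,T]$, gives $\tilde Y_{s-}\ge J_s(a)-c_s$ for all $a\in\D^e$. Thus $\tilde Y_{s-}\ge\rho_s(X)-c_s$. Since $\sum_sU^0_{s-}c_s$ is bounded by the cost of $a^0$, the process $c$ has right limits zero. Taking right limits, we obtain $\tilde Y\ge Y^X$. Finally, the smallest possible initial value of $Y^X$ is $\Psi_t(X_t,Y^X_t)$, which proves \eqref{recover}.
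\end{proof}

\section{From risk measures to BSDEs}\label{s:main}

Put $S^X:=X+Y^X$. A barrier that is too low has no effect on the equation, so it is useful to single out the one that is actually reached. We call admissible characteristics \emph{tight} if
\begin{itemize}
\item[(T1)] for every $X\in\Ri$ we have $S^X\ge\ell$ on $\{\Delta A=0\}$, and $S^X_-\ge\ell$ on $(0,T]$;
\item[(T2)] there is a sequence $(X^n)\subset\Ri$ with $\ell=\inf_nS^{X^n}_-$ on $(0,T]$.
\end{itemize}
In this case \eqref{recover} takes the form
\begin{equation}\label{recover2}
\rho^\chi_t(X)=Y^X_t+\big(h(t,S^X_t)-h(t,0)\big)\Delta A_t .
\end{equation}
In particular, $\rho^\chi_t(X)=Y^X_t$ a.s.\ for all $t$ outside a countable set that does not depend on $X$. We come to the main result.

\begin{theorem}\label{main}
For a dynamic convex risk measure for processes $\rho$, the following are equivalent:
\begin{enumerate}
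\item $\rho$ is time consistent and satisfies (R) and (S).
\item $\rho=\rho^\chi$ for some admissible characteristics $\chi=(g,A,h,\ell)$.
\end{enumerate}
In this case $\chi$ can be chosen tight, and such that for every $a\in\Z$ the minimal penalty is
\begin{equation}\label{pen}
\alpha(a)=\E\Big[\int_0^TU_{t-}\,g^*(t,\beta_t,q_t)\,dt+\int_{[0,T]}U_{t-}\,h^*(t,\beta_t)\,dA_t-\int_{[0,T]}\ell_t\,da^\perp_t\Big].
\end{equation}
\end{theorem}

The first term in \eqref{pen}, with $\beta=0$, is the penalty found in \cite{dpr} for random variables. The argument below does not use that result, nor any representation theorem for $g$-expectations.

\begin{proof}
Theorem~\ref{exist} shows that 2 implies 1. Assume 1, let $\D:=\{a\in\Z\mid\alpha(a)<\infty\}$, and take $a^0\in\D\cap\Z^e$ from Lemma~\ref{full}.

\medskip\noindent\textbf{Step 1: A linear inequality for each scenario.}
For $a\in\D$ define
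\[
V_t:=\es_{X'\in\Ri}v_t(X'),\qquad v_t(X'):=\E\Big[-\int_{[t,T]}X'\,da\,\Big|\,\F_t\Big]-U_{t-}\rho_t(X').
\]
Then $V\ge0$ and $V_0=\alpha(a)$. Let $X,X'\in\Ri$ and $s<t$. The process
\[
X'':=X\ind_{[0,t)}+\big(X'+\rho_t(X')-\rho_t(X)\big)\ind_{[t,T]}
\]
satisfies $\rho_t(X'')=\rho_t(X)$, and hence $\rho_s(X'')=\rho_s(X)$ by time consistency. So $V_s\ge v_s(X'')$ reads
\[
V_s+U_{s-}\rho_s(X)\ge\E\Big[v_t(X')+U_{t-}\rho_t(X)-\int_{[s,t)}X\,da\,\Big|\,\F_s\Big].
\]
By locality the family $(v_t(X'))_{X'}$ is directed upwards, so we may replace $v_t(X')$ by $V_t$. For $X=0$ this shows that $V$ is a supermartingale. For general $X$ it verifies the hypotheses of Lemma~\ref{reg} with $R=\rho(X)$.

Applying that lemma to $a^0$, we find that $Y^X:=\rho_{\cdot+}(X)$ is a bounded semimartingale. We give it the initial value $Y^X_{0-}:=\rho_0(X)$, write $dY^X=Z^X\,dW-dB^X$, and put $S^X:=X+Y^X$. Applying the lemma to $a\in\D$, we get a non-decreasing process $\hat\gamma^a$, not depending on $X$, such that
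\begin{equation}\label{lin}
\zeta\cdot Z^X\,dt-S^X\,da-U_-\,dB^X\le d\hat\gamma^a\quad\text{on }[0,T],\qquad\E[\hat\gamma^a_T]\le\alpha(a).
\end{equation}
The second inequality holds because $V_++\hat\gamma^a$ is a non-negative local martingale starting at $\alpha(a)$.

\medskip\noindent\textbf{Step 2: The barrier and the clock.}
By Lemma~\ref{inf} in the Appendix there are $X^1=0,X^2,X^3,\dots$ such that, with $S^n:=S^{X^n}$, for every $X\in\Ri$
\[
\inf_nS^n\le S^X\ \text{ on }[0,T),\qquad\inf_nS^n_-\le S^X_-\ \text{ on }(0,T].
\]
Define $\ell:=\inf_nS^n_-$ on $(0,T]$, and $\ell_0:=\inf_nS^n_0$. Since $S^1=0$, condition (C4) holds.

Let $(\sigma_i)$ be stopping times exhausting the jumps of all the $X^n$. Choose $\eps_n>0$ so small that
\[
C':=\ind_{[T]}+a^0+\hat\gamma^{a^0}+\sum_i2^{-i}\ind_{[\sigma_i,T]}+\sum_n\eps_n\,{\rm Var}(B^{X^n})
\]
is a.s.\ finite. Let $A$ be the singular part of $C'$ with respect to $dt$, and define $C$ and $\Sigma$ as in Section~\ref{s:bsde}. Then (C1) holds, $\Delta A_T>0$, and $dC'\ll dC$. On $\{\Delta A=0\}$ none of the $S^n$ jumps. Therefore
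\begin{equation}\label{bar}
\ell=\inf_nS^n\le S^X\quad\text{on }\{\Delta A=0\},\ \text{ for every }X\in\Ri .
\end{equation}

\medskip\noindent\textbf{Step 3: The integrands.}
For $a\in\D$, let $\beta^a$ and $q^a$ be the densities introduced before \eqref{cost}. Let $U_-\kappa^a$ be the density of the absolutely continuous part of $\hat\gamma^a$ with respect to $C$. This defines $\xi^a:=(\beta^a,q^a,\kappa^a)$ on $\{U_->0\}$; on $\{U_-=0\}$ we put $\xi^a:=\xi^{a^0}$. Then
\[
\beta^a\ge0,\qquad\kappa^a\ge0,\qquad\beta^a\Delta A\le1,\qquad\beta^a_T\Delta A_T=1,\qquad q^a=0\text{ on }\Sigma .
\]
The measure $\nu(H):=\E[e^{-C_T}\int\ind_H\,dC]$ on the predictable $\sigma$-field is finite. For each set $O$ in a countable base of $\R^{d+2}$, choose countably many $a\in\D$ that realize the $\nu$-essential supremum of the sets $\{\xi^a\in O\}$. Enumerate all these scenarios, together with $a^0$, as $(a^j)$. For every $a\in\D$, the point $\xi^a$ then lies $\nu$-a.e.\ in the closure of $\{\xi^{a^j}\}_j$. Define
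\[
f(y,z):=\sup_j\{q^{a^j}\cdot z-\beta^{a^j}y-\kappa^{a^j}\},\qquad g:=f\ind_{\Sigma^c},\qquad h:=f(\cdot,0)\ind_\Sigma .
\]
Conditions (C2) and (C3) hold, so $\chi=(g,A,h,\ell)$ is a set of characteristics. By the closure property,
\begin{equation}\label{fstar}
f^*(\beta^a,q^a)\le\kappa^a\quad\nu\text{-a.e., for every }a\in\D .
\end{equation}

We check that $Y^X$ is a supersolution for $X$ on $[0,T]$. Write $dB^X=b\,dC+dB^\perp$. As $a^0$ and $\hat\gamma^{a^0}$ are absolutely continuous with respect to $C$, the singular part of \eqref{lin} for $a^0$ gives $dB^\perp\ge0$. The absolutely continuous parts of \eqref{lin} for the $a^j$ give
\[
b\ge f(S^X,Z^X)\ge q^{a^0}\cdot Z^X-\beta^{a^0}S^X-\kappa^{a^0}.
\]
So $f(S^X,Z^X)$ is $dC$-integrable, and $dK\ge0$. On $\{\Delta A=0\}$ we have $Y^X_--Y^X=\Delta K\ge0$, and the barrier condition follows from \eqref{bar}.

\medskip\noindent\textbf{Step 4: The penalty.}
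If $\Gamma(a)<\infty$, Lemma~\ref{ver} gives $\rho_0(X)=Y^X_{0-}\ge a(-X)-\Gamma(a)$ for all $X$. Hence $\alpha\le\Gamma$ on $\Z$.

Conversely, let $a\in\D$, and let $H$ be a predictable $dC$-null set carrying $a^\perp$. By the choice of the clock, $H$ is null for $dt$ and for every $dB^{X^n}$. Restricting \eqref{lin} to $H$, we get $-S^n\,da^\perp\le\ind_H\,d\hat\gamma^a$ for all $n$. We take the supremum over $n$. Since $H\subset\{\Delta A=0\}$, \eqref{bar} gives
\[
-\ell\,da^\perp\le\ind_H\,d\hat\gamma^a .
\]
Off $H$, \eqref{fstar} gives $U_-f^*(\beta^a,q^a)\,dC\le\ind_{H^c}\,d\hat\gamma^a$. Thus $\Gamma(a)\le\E[\hat\gamma^a_T]\le\alpha(a)$. We have shown $\alpha=\Gamma$ on $\Z$, which is \eqref{pen}. In particular $\D^e=\D\cap\Z^e\ne\emptyset$, and $c_0\le\inf\Gamma=\inf\alpha=0$.

\medskip\noindent\textbf{Step 5: Admissibility and conclusion.}
Fix $t$ and $\eps>0$, and let $E:=\{\ei_{a\in\D^e}\Gamma_t(a)\ge\eps\}$. For $m\in L^\infty(\F_t)$ and $X=-m\ind_{[t,T]}$ we have $Y^X_t=m$ and $S^X_t=0$, so that $Y^X_{t-}\ge m-c_t$. Let $a\in\D^e$. Lemma~\ref{ver}, used between $0-$ and $t-$, gives
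\begin{align*}
\psi(m)&\ge\E\big[U_{t-}(m-c_t)-\gamma_{t-}\big]=\E\big[U_{t-}(m+\Gamma_t(a))\big]-\Gamma(a)\\
&\ge a\big((m+\eps\ind_E)\ind_{[t,T]}\big)-\alpha(a).
\end{align*}
By Lemma~\ref{full}, the supremum over $a$ yields $\psi(m)\ge\psi(m+\eps\ind_E)$. So $\P[E]=0$ by Lemma~\ref{uniq}, and $\chi$ is admissible.

By Step 4 and Lemma~\ref{full}, $\rho_0^\chi=\rho_0$. Both families are time consistent, so $\rho^\chi=\rho$ by Lemma~\ref{uniq}. Tightness was established in Step 2.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item Let $a\in\Z^e$. Then $U=\mathcal E(\int q\,dW)\,D$ with a non-increasing discounting process $D$; this is the decomposition of \cite[Section 4]{pr}. If the stochastic exponential is the density process of a probability measure $Q$, then \eqref{pen} becomes
\[
\alpha(a)=\E_Q\Big[\int D_-\,g^*(\beta,q)\,dt+\int D_-\,h^*(\beta)\,dA+\int\ell\,dD^\perp\Big].
\]
So discounting is charged at a convex rate where it is absolutely continuous with respect to $dt+dA$. The remaining part is always charged linearly, at the price $-\ell$. In particular, no reflection term more general than a barrier can occur.
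\item If $\rho$ is coherent, then $\alpha=0$ on $\D$, so $\kappa^a=0$, and $g$ and $h$ are sublinear. The processes $S^X$ form a cone, so $\ell$ takes only the values $0$ and $-\infty$. The barrier then describes a random set of times at which stopping is allowed.
\item We do not claim that $\chi$ is unique, since the clock can be enlarged. The functional $\Gamma=\alpha$ is of course determined by $\rho$.
\end{enumerate}
\end{remarks}

\section{Reflection and the Skorokhod condition}\label{s:sko}

In general $K$ may act away from the barrier. This already happens for terminal positions, since superquadratic BSDEs need not have bounded solutions \cite{dhb}. We show that a quadratic bound at the single level $y=0$ rules this out.

\begin{theorem}\label{sko}
Let $\chi$ be admissible and tight, and assume that $g(t,0,z)\le k(1+|z|^2)$ for a constant $k>0$. Then for every $X\in\Ri$ the minimal supersolution $Y=Y^X$ satisfies
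\begin{equation}\label{skor}
X_-+Y_-\ge\ell\ \text{ on }(0,T],\qquad\int_0^T\ind_{\{X_{u-}+Y_{u-}>\ell_u\}}\,dK_u=0 .
\end{equation}
Every supersolution for $X$ on $[0,T]$ that satisfies \eqref{skor} coincides with $Y^X$ on $[0,T]$.
\end{theorem}

By (T2), condition \eqref{skor} is a Skorokhod condition of the generalized type introduced in \cite{px}. The uniqueness proof uses the convexity argument of \cite{bh}.

\begin{proof}
Put $\theta:=\ind_{\Sigma^c}$, so that $dt=\theta\,dC$ and $f(0,z)\le\theta k(1+|z|^2)$. The inequality in \eqref{skor} is part of (T1).

\medskip\noindent\textbf{Step 1: A local estimate.}
Let $S'$ and $Z'$ belong to the minimal supersolution for some $X'\in\Ri$, and let $\eps>0$. Choose $\mu\in(0,1)$ with $(1-\mu)\|S'\|\le\eps$, and put $k_1:=2k/(1-\mu)$. On $\{S\ge S'+2\eps\}$ we have $S-\eps\ge\mu S'$. There, by monotonicity and convexity, for all $v\in\R^d$
\[
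f(S-\eps,Z-v)\le\mu f(S',Z')+(1-\mu)f\Big(0,\frac{Z-v-\mu Z'}{1-\mu}\Big)\le\phi_0+\theta k_1|v|^2,
\]
where $\phi_0:=|f(S',Z')|+\theta(k+k_1|Z-\mu Z'|^2)$.

Let $\eta:=\min\{\eps,\frac12,\frac1{4k_1}\}$ and $\phi:=(\phi_0+|f(S,Z)|)/\eta$. For $0<\delta\le\eta$ and $w\in\R^d$, write $(S-\delta,Z-w)$ as the convex combination of $(S,Z)$ and $(S-\eta,Z-\eta w/\delta)$ with weights $1-\delta/\eta$ and $\delta/\eta$. This gives
\begin{equation}\label{loc}
f(S-\delta,Z-w)\le f(S,Z)+\delta\phi+\theta\frac{|w|^2}{4\delta}\qquad\text{on }\{S\ge S'+2\eps\}.
\end{equation}
The process $\Phi:=\int\phi\,dC$ is finite.

\medskip\noindent\textbf{Step 2: Removing slack.}
Fix $s\in[0,T)$, and let
\[
\tau:=\inf\{u\ge s\mid S_u<S'_u+2\eps\ \text{ or }\ \Phi_u-\Phi_s>\tfrac12\}\wedge T .
\]
We claim that $K_\tau=K_s$. On $[s,T]$ define
\[
I_u:=\eta\big((K_{u\wedge\tau}-K_s)\wedge1\big),\quad N_u:=\E[I_T|\F_u]-I_u,\quad G_u:=1+2(\Phi_u-\Phi_s),\quad\delta:=GN^2 .
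\]
Then $0\le N\le\eta$, $N=0$ on $[\tau,T]$, and $G\le2$ on $[s,\tau)$. In particular $0\le\delta\le2\eta^2\le\eta$. Write $dN=n\,dW-dI$. By It\^o's formula, $d\delta=w\,dW+dF$ on $(s,T]$, where $w=2GNn$ and
\[
dF=G|n|^2\,du+2N^2\,d\Phi-G_-(N_-+N)\,dI\ \ge\ \ind_{\{\delta>0\}}\Big(\frac{|w|^2}{4\delta}\,du+\delta\,d\Phi\Big)-dK .
\]
For the last term we used that $G_-(N_-+N)\,dI\le4\eta^2\,dK\le dK$.

Let $\tilde Y:=Y-\delta$ on $[s,T]$, with initial value $\Psi_s(X_s,\tilde Y_s)$. It satisfies $d\tilde Y=(Z-w)\,dW-d(B+F)$ on $(s,T]$. Since $w=0$ on $\{\delta=0\}$, estimate \eqref{loc} gives
\[
d(B+F)\ge f(S-\delta,Z-w)\,dC .
\]
The integrability of the right-hand side follows as in \eqref{lower}. On $\{\Delta A=0\}$ we have $\tilde Y_-\ge\tilde Y$, and $X+\tilde Y\ge\min\{S,S'\}\ge\ell$ by (T1). So $\tilde Y$ is a supersolution for $X$ on $[s,T]$. Minimality of $Y$ forces $\delta_s=0$, that is, $K_\tau=K_s$.

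Now suppose that $S_{u-}>\ell_u$. By (T2), $S_{u-}>S^{X^j}_{u-}+2\eps$ for some $j$ and some rational $\eps>0$. If $s<u$ is rational and close enough to $u$, then $u\in(s,\tau]$ for the stopping time built from $X^j$, $\eps$ and $s$. Hence $\{S_->\ell\}$ is covered by countably many intervals that $K$ does not charge. This proves \eqref{skor}.

\medskip\noindent\textbf{Step 3: Uniqueness.}
Let $\tilde Y$ be a supersolution satisfying \eqref{skor}. Then $\tilde Y\ge Y$. For $\lambda\in(0,1)$ define $\hat Y$ by $\tilde Y=(1-\lambda)Y+\lambda\hat Y$. By convexity and $dK\ge0$,
\[
d\hat B\le f(X+\hat Y,\hat Z)\,dC+\lambda^{-1}d\tilde K .
\]
Put $r:=\|X\|+1$, fix $t$, and let $\tau:=\inf\{u\ge t\mid\hat Y_u\le r\}$. We have $\tau\le T$, since $\hat Y_T=-X_T$. On $(t,\tau]$ we have $\hat Y_-\ge r>Y_-$. Hence $X_-+\tilde Y_->S_-\ge\ell$, and $d\tilde K=0$ on this interval.

On $(t,\tau)$ we have $X+\hat Y\ge0$, and so $d\hat B\le k(1+|\hat Z|^2)\,du$. Conditions (C2) and (C3) imply $y+h(u,y)\Delta A_u\le y^+$. This gives $\hat Y_{\tau-}\le\max\{\hat Y_\tau,-X_\tau\}\le r$ on $\{\tau>t\}$. By It\^o's formula, the process $\exp(2k(\hat Y_u+k(u-t)))$, stopped just before $\tau$ on $\{\tau>t\}$, is a bounded submartingale. Therefore $\hat Y_t\le r+kT$. We obtain $\tilde Y_t-Y_t\le\lambda(2r+kT)$, and let $\lambda\downarrow0$.
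\end{proof}

The growth condition can be read off from the risk measure. Let $k>0$ and $y\ge0$. For $t\in[0,T]$, $z\in\R^d$ and a stopping time $\tau$ with values in $[t,T]$, consider the cash flow
\begin{equation}\label{test}
X_u=z\cdot(W_{u\wedge\tau}-W_t)+k(1+y+|z|^2)(u\wedge\tau-t)-y\ind_{\{u<\tau\}},\qquad u\in[t,T].
\end{equation}
It consists of a Brownian bet and a loan of size $y$ that is returned at $\tau$, and both are rewarded by a running premium. We introduce the following condition.
\begin{itemize}
\item[\textbf{Q$(k,y)$}] \textbf{[Quadratic risk aversion]} $\rho_t(X)\le0$ for every bounded $X$ of the form \eqref{test}.
\end{itemize}

\begin{lemma}\label{Q}
Let $\chi$ be admissible and tight. If $\rho^\chi$ satisfies Q$(k,y)$, then
\[
g(u,-y,z)\le k(1+y+|z|^2)\ \text{ for all }z,\quad du\text{-a.e.},\qquad h(u,-y)\le0\quad dA\text{-a.e.\ on }[0,T),
\]
and $\ell\le-y$ on $(0,T]$. Conversely, the bound $g(u,0,z)\le k(1+|z|^2)$ implies Q$(k,0)$.
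\end{lemma}
\begin{proof}
Let $\tau_n:=\inf\{u\mid|W_u|\ge n\}\wedge T$. Take $X$ as in \eqref{test} with $t=0$ and $\tau=\tau_n$, and let $R:=-X-y\ind_{[0,\tau_n)}$. For $s<u$, the process $X\ind_{[s,u)}-R_u\ind_{[u,T]}+R_s\ind_{[s,T]}$ is again of the form \eqref{test}, with starting time $s$ and stopping time $(\tau_n\wedge u)\vee s$. So the second part of Theorem~\ref{exist} shows that the continuous process $R$ is a supersolution.

On $[0,\tau_n)$ it has $S=-y$ and $Z=-z$, and its drift on $(0,\tau_n)$ is $k(1+y+|z|^2)\,du$. Almost surely $\tau_n=T$ for large $n$. This gives the bound on $h$, and the bound on $g$ for rational $z$, hence for all $z$ by lower semicontinuity. From $Y^X\le R$ and (T1) we get $\ell\le-y$.

For the converse, let $X$ be as in \eqref{test} with $y=0$. Then $-X$, with the initial value $-c_t$, is a supersolution on $[t,T]$. Hence $\rho^\chi_t(X)\le0$.
\end{proof}

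Combining Theorem~\ref{main}, Lemma~\ref{Q} and Theorem~\ref{sko}, we see that \emph{every time consistent $\rho$ satisfying (R), (S) and Q$(k,0)$ is given, via \eqref{recover2}, by the unique bounded solution of the reflected BSDE \eqref{eq}, \eqref{skor}}. We can now also say which risk measures come from the two equations of \cite{pr}.

\begin{corollary}
Let $\rho$ be a time consistent dynamic convex risk measure for processes. In the following, $g$ denotes a driver as in (C2) with $g(t,0,0)=0$.
\begin{enumerate}
\item The risk measure $\rho$ is given by the unique bounded solution of the non-reflected version of \eqref{pr}, for some $g$ with $|g(t,y,z)|\le{\rm const}\,(1+|y|+|z|^2)$, if and only if it satisfies (R), (S) and, for some $k$, Q$(k,y)$ for all $y\ge0$.
\item The risk measure $\rho$ is given by the unique bounded solution of \eqref{pr}, for some $g$ with $g(t,0,z)\le{\rm const}\,(1+|z|^2)$ and a bounded predictable subgradient at the origin, if and only if the following holds. Conditions (R) and Q$(k,0)$ are satisfied for some $k$; $\rho_t(X)\ge-X_t$ for all $t$ and $X$; and $\alpha(a)=0$ for a scenario of the form
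\begin{equation}\label{zero}
U=\mathcal E\Big(\int q\,dW\Big)\exp\Big(-\int\beta\,du\Big)\ \text{ on }[0,T),\qquad\beta\ge0\text{ and }q\text{ bounded}.
\end{equation}
\end{enumerate}
\end{corollary}
\begin{proof}
\textit{(i)} Let $g$ be given. In both cases it has a bounded predictable subgradient $(-\beta,q)$ at the origin. Take the trivial clock, with $\ell=-\infty$ in the first case and $\ell=0$ in the second. The scenario \eqref{zero} has zero cost, so these characteristics $\chi$ are admissible.

In the first case, for $k$ large and $X$ as in \eqref{test}, the process $-X-y\ind_{[t,\tau)}$ is a supersolution with initial value $0$. This gives Q$(k,y)$ for $\rho^\chi$. Taking $t=0$, $z=0$, $\tau=T$ and $y\to\infty$, it also gives tightness. In the second case, taking right limits in the barrier condition gives $S^X\ge0$, while $S^0=0$. So $\chi$ is again tight, and Q$(k,0)$ holds by Lemma~\ref{Q}.

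By Theorem~\ref{sko} and \eqref{recover2}, the equation has a unique bounded solution, namely $\rho^\chi(X)$. Together with Theorem~\ref{exist}, this proves necessity in both cases.

\textit{(ii)} For sufficiency, note that in the second case (S) follows from $\alpha(a)=0$. Take $\chi$ from Theorem~\ref{main}. By Lemma~\ref{Q}, Theorem~\ref{sko} applies.

In the first case $\ell=-\infty$ on $(0,T]$, so $K$ is constant on $[0,T]$. On $[0,T)$ the convex function $h(t,\cdot)$ is bounded above, hence constant, $dA$-a.e. The equation for $X=0$ shows that $f(0,0)=0$ $dC$-a.e.\ on $(0,T]$. So the $dA$ term vanishes, and $\rho_t(X)=Y^X_t$ by \eqref{recover2}. Lemma~\ref{Q} and monotonicity give the upper bound on $g$. The lower bound follows from $g(t,y,z)\ge-g(t,-y,-z)$.

In the second case $S^X\ge0$, so $\ell=0$ on $(0,T]$. By \eqref{pen}, $\alpha(a)=0$ implies $g^*(\beta,q)=0$, $c_T=0$, and $h^*(0)=0$ $dA$-a.e.\ on $[0,T)$. Hence $g(t,0,0)=0$, $(-\beta,q)$ is a subgradient at the origin, and $h(t,y)=0$ for $y\ge0$ and $t<T$. Again the $dA$ term vanishes and $\rho_t(X)=Y^X_t$. In both cases uniqueness follows from (i).
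\end{proof}

We close with three examples that show what the ingredients of \eqref{eq} are needed for.

\begin{example}
Let $L$ be the local time at zero of the first component of $W$. Take $g=0$, $A=L+\ind_{[T]}$, $h(t,y)=-y$ and $\ell=-\infty$. The only scenario of finite cost has $U=e^{-L}$ on $[0,T)$, and
\[
\rho_t(X)=-\E\Big[e^{-(L_T-L_t)}X_T+\int_t^Te^{-(L_u-L_t)}X_u\,dL_u\,\Big|\,\F_t\Big].
\]
For $X=-\ind_{[T]}$ we get $dY=Y\,dL+Z\,dW$ with $Y>0$. The singular part of this drift increases. For an equation with a $dt$ driver and a lower barrier, it can only decrease. So this linear risk measure is not given by any equation of that type. Singular discounting thus has a second source besides the reflection considered in \cite{pr}.
\end{example}

\begin{example}
Let $0<t_1<\dots<t_n<T$. Take $g=0$, $\ell=-\infty$, $A=\sum_i\ind_{[t_i,T]}+\ind_{[T]}$, $h(t,y)=y^-$ for $t<T$, and $h(T,y)=-y$. Then $\rho$ is the value of Bermudan stopping, and \eqref{recover} reads $\rho_{t_i}(X)=\max\{Y_{t_i},-X_{t_i}\}$. This explains why $\rho(X)$ has to be distinguished from its right-continuous version at the atoms of the clock.
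\end{example}

\begin{example}
Take $g=0$, the trivial clock, and $\ell\equiv-p$ for a constant $p\ge0$. Then $\rho$ is the value of optimal stopping of $-X$, with a fee $p$ for stopping before $T$. Every scenario $a=\ind_{[t,T]}$ has a finite penalty. No single clock charges all these times, so by \eqref{pen} the barrier cannot be absorbed into $A$ and $h$.
\end{example}

\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

Essential infima of families of processes with one-sided regularity were studied by Dellacherie \cite{del}. We prove the version used in Section~\ref{s:main}.

\begin{lemma}\label{inf}
Every non-empty family $\mathcal S$ of measurable \cd processes on $[0,T]$ contains a sequence $(S^n)$ such that, for each $S\in\mathcal S$, a.s.\ $\inf_nS^n\le S$ on $[0,T)$ and $\inf_nS^n_-\le S_-$ on $(0,T]$.
\end{lemma}
\begin{proof}
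Fix rationals $r$ and $p\in(0,T)$. The random set
\[
I^S:=\{t\in[0,p]\mid\textstyle\sup_{[t,p]}S<r\}
\]
is either empty or an interval containing $p$. Let $\sigma^S:=p\wedge\inf I^S$ and $\sigma:=\ei_{S\in\mathcal S}\sigma^S$. Choose a sequence $(S^n)$ that realizes both this essential infimum and the essential supremum of the events $\{\sigma\in I^S\}$.

For each $S\in\mathcal S$ we then have $I^S\subset\bigcup_nI^{S^n}$ a.s. Indeed, a point $t\in I^S$ satisfies $t\ge\sigma$. If $t>\sigma$, then $\sigma^{S^n}<t$ for some $n$, and so $t\in I^{S^n}$. If $t=\sigma$, the second requirement applies.

Now collect these sequences for all $(r,p)$. If $t<T$ and $S_t<r$, then by right-continuity $t\in I^S$ for some rational $p>t$. Hence $S^n_t<r$ for some $n$, which proves the first inequality. The argument did not use a filtration, so it also applies to the right-continuous processes $t\mapsto S_{(T-t)-}$, $t\in[0,T)$. Joining the two sequences completes the proof.
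\end{proof}

\end{document}
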